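\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\vZ}{\boldsymbol Z}
\newcommand{\vxi}{\boldsymbol\xi}
\newcommand{\vone}{\boldsymbol 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cn}[1]{\|#1\|_{*}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title[Infinite networks of reinforced stochastic processes]{Infinite networks of reinforced stochastic processes: sharp conditions for synchronization and convergence}
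\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study countably many reinforced stochastic processes that interact through a strongly connected weighted graph and share a non-increasing reinforcement sequence $(r_n)_n$. On a finite graph, $\sum_n r_n=\infty$ is known to give both almost sure synchronization and almost sure convergence. We prove that every countable network synchronizes if $\sum_n r_n=\infty$, its bounded harmonic functions are constant, and $\sum_n\PP(T>n)e^{-\eps/r_n}<\infty$ for all $\eps>0$, where $T$ is the return time of the associated random walk. On homogeneous networks these conditions are also necessary. On every infinite vertex-transitive graph the last one reads $r_n\log n\to0$. Convergence is a different phenomenon: for independent, identically distributed initial inclinations we find its exact threshold on every such graph, and it depends on the dimension. Between the two thresholds the agents agree but never settle. On $\mathbb Z^2$, at the critical order $r_n\sim\kappa(\log n)^{-2}$, we compute the interval that they sweep.
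\end{abstract}

\maketitle

\section{Introduction}

Agents who imitate their neighbors, and who tend to repeat their own past choices, often end up behaving alike. Interacting urns are a standard probabilistic description of this effect, and many of them belong to the class of \emph{interacting reinforced stochastic processes} of \cite{ACG17,CDLM}. For finitely many agents, Aletti, Crimaldi and Ghiglietti \cite{ACG} determined exactly when such a system synchronizes. Their answer depends on a strongly connected network only through its period. Here we let the population be infinite, and the geometry of the network becomes decisive.

Let $V$ be a finite or countable set of at least two agents. The \emph{interaction matrix} $W=[w_{x,y}]_{x,y\in V}$ has non-negative entries and columns that sum to one, $w_{x,y}$ being the influence of $x$ on $y$. Thus $P=W^\top$ is a transition matrix.

\begin{definition}
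A network of reinforced stochastic processes consists of \emph{inclinations} $Z_{n,l}\in[0,1]$ and \emph{actions} $X_{n+1,l}\in\{0,1\}$, for $n\ge0$ and $l\in V$. Given the past $\F_n$, the actions $X_{n+1,l}$ are independent, and
\begin{equation}\label{eq:model}
\PP(X_{n+1,l}=1\mid\F_n)=m_{n,l}:=[P\vZ_n]_l,\qquad
Z_{n+1,l}=(1-r_n)Z_{n,l}+r_nX_{n+1,l}.
\end{equation}
The deterministic sequence $(r_n)_n$ is the \emph{reinforcement sequence}.
\end{definition}

Interacting P\'olya urns correspond to $r_n=1/(n+n_0)$. The next assumption is in force throughout.

\begin{assumption}
$P$ is irreducible and $1>r_0\ge r_1\ge\cdots>0$.
\end{assumption}

We address two questions:
\begin{itemize}
\item[(1)] for which $W$ and $(r_n)_n$ do all the differences $Z_{n,l}-Z_{n,l'}$ tend to zero almost surely?
\item[(2)] when do the inclinations converge, and how do they behave otherwise?
\end{itemize}

Let $T_l$ be the return time to $l$ of the Markov chain with transition matrix $P$. Our answer to (1), Theorem~\ref{th:main}, is that the system synchronizes from every initial condition provided that
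\begin{itemize}
\item[(a)] $\sum_n r_n=\infty$;
\item[(b)] every bounded solution of $Pf=f$ is constant;
\item[(c)] $\sum_n\PP(T_l>n)\,e^{-\eps/r_n}<\infty$ for all $\eps>0$ and $l\in V$.
\end{itemize}
Conditions (a) and (b) are always necessary. Condition (c) is necessary on all homogeneous networks, including directed and long-range ones. Without homogeneity, a pathwise form of (c) is still necessary and, together with (a) and (b), sufficient (Theorem~\ref{th:path}).

On a finite network, synchronization implies convergence to a common random limit. On an infinite one it does not. Table~\ref{tab} gives the picture for all infinite vertex-transitive graphs and i.i.d.\ initial inclinations with mean $p$. Whenever the inclinations converge, the limit is $p$: each agent learns the population mean. In dimensions one and two there is an intermediate regime in which the agents synchronize while their common inclination oscillates forever. Theorem~\ref{th:arc} gives the exact range of the oscillation on $\mathbb Z^2$ at the lower end of this regime.

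\begin{table}[h]
\resizebox{\textwidth}{!}{\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c||c|c|c|}
\hline
&linear growth (e.g.\ $\mathbb Z$)&quadratic growth (e.g.\ $\mathbb Z^2$)&all other graphs\\
\hline\hline
a.s.\ synchronization&$r_n\log n\to0$&$r_n\log n\to0$&$r_n\log n\to0$\\
\hline
a.s.\ convergence&$\sum_n\frac{r_n}{t_n}e^{-\eps/(r_n\sqrt{t_n})}<\infty\ \ \forall\eps>0$&$r_n(\log n)^2\to0$&$r_n\log n\to0$\\
\hline
convergence in probability&$n^{1/3}r_n\to0$&$r_n\log n\to0$&$r_n\to0$\\
\hline
polarization&$n^{1/3}r_n\to\infty$&$r_n\log n\to\infty$&--\\
\hline
\end{tabular}}
\smallskip
\caption{Infinite vertex-transitive graphs with equal weights, i.i.d.\ initial inclinations with mean $p\in(0,1)$, and $t_n=\sum_{k<n}r_k\to\infty$. The conditions in the first three rows are necessary and sufficient. Those in the last row are sufficient for $Z_{n,l}$ to converge in law to a Bernoulli variable.}\label{tab}
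\end{table}

The finite theory rests on the bounded martingale obtained by averaging $\vZ_n$ against the invariant probability of $P$. An infinite network need not have such a probability. Instead we measure how much time an agent spends undecided. At an undecided step, a run of actions that separates the agent from the others has probability exponentially small in $1/r_n$. We show that the undecided time up to step $n$ is controlled by powers of $\EE[T_l\wedge n]$, and this leads to (c).

\subsection*{Literature review}
Synchronization of mean-field P\'olya urns was proved in \cite{DLM}. General reinforcement sequences appear in \cite{CDLM}, and general interaction matrices in \cite{ACG17}. A closely related algorithm is the social sampling of \cite{SJ}. The work closest to ours is \cite{ACG}. It allows any sequence in $(0,1)$ and shows that a finite irreducible network synchronizes if and only if $\sum_n r_n=\infty$ in the aperiodic case, and $\sum_nr_n(1-r_n)=\infty$ in the periodic case. For non-trivial initial data, the common limit lies in $\{0,1\}$ almost surely exactly when $\sum_nr_n^2=\infty$ \cite{ACGpol,CDLM}. Recent extensions concern hierarchical networks \cite{YJHB}, competitive interactions \cite{ADM} and edge-dependent reinforcement \cite{DKS}. All these papers take $V$ finite. Countable systems of urns have been studied under other mechanisms, such as dependent reinforcement weights \cite{FPS,PS} and competition on a graph \cite{Qin}.

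For constant $r_n$ the model is a relative of the voter and stepping stone models, whose behavior in law is described by coalescing random walks \cite{CG,HL,Shiga}. Our computations of two-point functions adapt that classical technique. For DeGroot averaging, which has no sampling noise, almost sure learning of the mean on infinite graphs of bounded degree is proved in \cite{AAAP,EPP}.

Several other ideas are borrowed. The condition $\sum_ne^{-\eps/r_n}<\infty$ is a known sufficient condition for bounded noise to be negligible in finite-dimensional stochastic approximation \cite{Benaim}. What is new in (c) is the weight $\PP(T_l>n)$ and the necessity. Lemma~\ref{lem:liouville} is a case of the zero--two law \cite{Der}. In Theorem~\ref{th:arc} we follow a martingale through the spatial scales, as \cite{CG} and \cite{DG} do for limits in law. We combine it with the truncated second moment method for log-correlated fields, in the form of \cite{Ber}.

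\subsection*{Structure of the paper}
Section~\ref{sec:sync} states the results on synchronization, and Section~\ref{sec:regimes} those on convergence and its failure. Section~\ref{sec:compl} treats graphs without symmetry and lists what remains open. The proofs are in Section~\ref{sec:proofs}, apart from two elementary lemmas placed in the Appendix.

\section{Conditions for almost sure asymptotic synchronization}\label{sec:sync}

\begin{definition}
Let $\mathcal S$ be the event that $Z_{n,l}-Z_{n,l'}\to0$ for all $l,l'\in V$. The system \emph{synchronizes} if $\PP(\mathcal S)=1$ for every initial condition.
\end{definition}

\begin{definition}
The network is \emph{Liouville} if it satisfies (b). It is \emph{homogeneous} if $P$ is doubly stochastic and the permutations of $V$ that preserve $P$ act transitively.
\end{definition}

Every matrix $P(x,y)=\mu(x^{-1}y)$ on a countable group is homogeneous. When we speak of the system on a \emph{graph}, the graph is connected and locally finite and $P$ is its simple random walk. Vertex-transitive graphs are homogeneous.

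\begin{theorem}[Synchronization criterion]\label{th:main}
On every network, conditions {\rm(a)}, {\rm(b)} and {\rm(c)} together imply that the system synchronizes, and {\rm(a)} and {\rm(b)} are necessary.

On a homogeneous network, the system synchronizes if and only if {\rm(a)}, {\rm(b)} and {\rm(c)} hold. Moreover, if {\rm(a)} holds and {\rm(c)} fails on such a network, then $\PP(\mathcal S)=0$ for i.i.d.\ initial inclinations with mean in $(0,1)$.
\end{theorem}

\begin{remark}\label{rem:R}
Put $R_l(t)=\EE[T_l\wedge t]$. If $r_n\to0$, then by Lemma~\ref{lem:series} condition (c) says that
\[
r_n\log R_l(n)\longrightarrow0\qquad\text{for all }l.
\]
If $r_n\not\to0$, it says that $P$ is positive recurrent. On a finite network (b) and (c) always hold, and we recover the criterion of \cite{ACG} for non-increasing sequences.
\end{remark}

\begin{corollary}\label{cor:graph}
On an infinite vertex-transitive graph, the system synchronizes if and only if the graph is Liouville, $\sum_nr_n=\infty$ and $r_n\log n\to0$.
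\end{corollary}

Cayley graphs of subexponential growth are Liouville, and those of non-amenable groups are not (see \cite{KV}). So interacting P\'olya urns synchronize on the former and not on the latter. For long-range networks the threshold need not be $1/\log n$.

\begin{example}
Let $V=\bigoplus_{j\ge1}\mathbb Z/2\mathbb Z$. In one step the chain picks a level $j$ with probability proportional to $\exp(-2^j)$ and resamples its first $j$ coordinates uniformly. If $J$ is the largest of $i$ independent levels, then $P^i(l,l)=\EE[2^{-J}]\asymp1/\log i$. The chain is recurrent, hence Liouville, and $R_l(n)\asymp\log n$ by \eqref{eq:GR} below. The system synchronizes if and only if $\sum_nr_n=\infty$ and $r_n\log\log n\to0$.
\end{example}

Theorem~\ref{th:main} comes from a description of the event $\mathcal S$ that needs no symmetry. Let
\[
v_{n,l}=m_{n,l}(1-m_{n,l}),\qquad
\mathcal C=\Big\{\sum_nv_{n,l}\,e^{-\eps/r_n}<\infty\ \text{ for all }\eps>0,\ l\in V\Big\}.
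\]
The conditional variance $v_{n,l}$ measures how undecided agent $l$ is at step $n$.

\begin{theorem}[Pathwise criterion]\label{th:path}
Assume {\rm(a)}. For every network and every initial condition, $\mathcal S\subseteq\mathcal C$ almost surely. If the network is Liouville, then $\mathcal S=\mathcal C$ almost surely.
\end{theorem}

\section{Regimes of convergence and of non-convergence}\label{sec:regimes}

For a homogeneous network set
\[
t_n=\sum_{k<n}r_k,\qquad h(t)=e^{-t(I-P)}(l,l),\qquad g(t)=\int_0^th(s)\,ds .
\]
All the results of this section are under the following assumption.

\begin{assumption}\label{ass:2}
$V$ is infinite, $P$ is symmetric and homogeneous, and $t_n\to\infty$. The $Z_{0,l}$ are i.i.d., possibly constant, with mean $p\in(0,1)$. Either $g$ is bounded (\emph{transient case}), or $h(t)\asymp(1+t)^{-d/2}$ for some $d\in(0,2]$ (\emph{dimension $d$}).
\end{assumption}

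An infinite vertex-transitive graph is transient unless it has linear or quadratic growth, and then it has dimension $1$ or $2$ respectively \cite[Sections 5 and 14]{Woess}. So all these graphs are covered.

\begin{theorem}[Convergence in probability and polarization]\label{th:prob}\leavevmode
\begin{itemize}
\item[(i)] $(Z_{n,l})_n$ converges in probability if and only if $r_ng(t_n)\to0$. The limit is then $p$.
\item[(ii)] If $r_ng(t_n)\to\infty$, then $Z_{n,l}$ converges in law to a Bernoulli variable with mean $p$.
\end{itemize}
\end{theorem}

The last two rows of Table~\ref{tab} follow from the bounds $nr_n\le t_n\le n$ and from the fact that $r_n=o(n^{-1/3})$ implies $t_n=o(n^{2/3})$.

\begin{theorem}[Almost sure convergence]\label{th:as}
The event that all the inclinations converge has probability $0$ or $1$. It has probability $1$, with limit $p$, if and only if
\begin{itemize}
\item[(i)] $r_n\log n\to0$, in the transient case;
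\item[(ii)] $r_n(\log n)^2\to0$, in dimension $2$;
\item[(iii)] $\displaystyle\sum_{n\ge1}\frac{r_n}{t_n}\exp\Big(-\frac{\eps}{r_nt_n^{1-d/2}}\Big)<\infty$ for all $\eps>0$, in dimension $d<2$.
\end{itemize}
\end{theorem}

For i.i.d.\ initial inclinations the Liouville property is not needed.

\begin{corollary}\label{cor:iid}
If $r_n\log n\to0$, then $\PP(\mathcal S)=1$. Otherwise $\PP(\mathcal S)=0$.
\end{corollary}

\begin{example}\label{ex:power}
Let $d<2$ and $r_n\asymp n^{-\gamma}$ with $0<\gamma\le1$. The agents always synchronize. They converge if and only if $\gamma>(2-d)/(4-d)$, and below this exponent they polarize without converging. On $\mathbb Z$ the critical exponent is $1/3$. More finely, for $r_n\asymp n^{-1/3}(\log\log n)^{-b}$ on $\mathbb Z$, almost sure convergence holds if and only if $b>2/3$.
\end{example}

In dimension two we can describe exactly how convergence is lost.

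\begin{theorem}[Limit set at the critical order]\label{th:arc}
Suppose that $t\,h(t)\to\beta$ and $r_n(\log n)^2\to\kappa$, with $\beta,\kappa\in(0,\infty)$. Then, almost surely, the set of limit points of $(Z_{n,l})_n$ is, for every $l$,
\[
\Big\{z\in[0,1]:\ \big|\arcsin\sqrt z-\arcsin\sqrt p\,\big|\le\tfrac12\sqrt{\beta\kappa}\Big\}.
\]
\end{theorem}

On $\mathbb Z^2$ we have $\beta=1/\pi$. For $p=1/2$ the synchronized agents therefore sweep the whole of $[0,1]$ if and only if $\kappa\ge\pi^3/4$, although $Z_{n,l}\to1/2$ in probability for every $\kappa$.

\section{Complements}\label{sec:compl}

\subsection{Graphs without symmetry}
The exponent $1/3$ of $\mathbb Z$ is the worst case among all infinite graphs of bounded degree.

\begin{prop}\label{prop:bd}
On an infinite graph of bounded degree, let the $Z_{0,l}$ be i.i.d.\ with mean $p$. If $\sum_nr_n=\infty$ and $r_n=O(n^{-\gamma})$ for some $\gamma>1/3$, then $Z_{n,l}\to p$ almost surely for every $l$.
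\end{prop}

Thus, for $r_n\asymp n^{-\gamma}$ with $1/3<\gamma\le1/2$, every finite network ends at $0$ or $1$ by \cite{ACGpol}, while every infinite graph of bounded degree learns $p$.

\subsection{Open questions}
We prove the necessity of (c) only for homogeneous networks. On a general Liouville network Theorem~\ref{th:path} is exact, but we do not know a deterministic form of it. We also do not treat non-monotone sequences, and in particular the periodic regime of \cite{ACG}, which requires $\limsup_nr_n=1$.

\section{Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $P$, $(r_n)_n$ and the initial law. Measures on $V$ are row vectors. Put
\[
\xi_{n+1,l}=X_{n+1,l}-m_{n,l},\qquad Q_k=(1-r_k)I+r_kP,\qquad P_{k,n}=Q_k\cdots Q_{n-1},
\]
with $P_{n,n}=I$, and $h_{k,n}=\|P_{k,n}(l,\cdot)\|_2^2$. These matrices commute. Since $\vZ_{n+1}=Q_n\vZ_n+r_n\vxi_{n+1}$, we have
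\begin{equation}\label{eq:duh}
\vZ_n=P_{j,n}\vZ_j+\sum_{k=j}^{n-1}r_kP_{k+1,n}\vxi_{k+1},\qquad j\le n.
\end{equation}

Let $(S_i)_i$ be the chain with transition matrix $P$ started at $l$, and let $G_l(n)=\sum_{i<n}P^i(l,l)$. Summing the last-exit identity $\sum_{i\le s}P^i(l,l)\PP(T_l>s-i)=1$ over $s<n$ and over $s<2n$ gives
\begin{equation}\label{eq:GR}
n\le G_l(n)R_l(n)\le2n .
\end{equation}
The function $R_l$ is concave and vanishes at $0$. On homogeneous networks we write $G$ and $R$.

We shall use the following \emph{zero--one law}. On an infinite homogeneous network with i.i.d.\ initial inclinations, events invariant under the symmetries of $P$ have probability $0$ or $1$. Indeed, the process is an equivariant function of i.i.d.\ variables indexed by $V$, and a transitive group on an infinite set can move any finite set off itself \cite{Neumann}.

\subsection{The pathwise criterion (proof of Theorem~\ref{th:path})}

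\begin{lemma}\label{lem:liouville}
On a Liouville network, for all $l,l'\in V$,
\[
\lim_{L\to\infty}\ \sup_{t_n-t_j\ge L}\|P_{j,n}(l,\cdot)-P_{j,n}(l',\cdot)\|_1=0 .
\]
\end{lemma}

\begin{proof}
The total variation distance between the binomial law with parameters $(i,r_0)$ and its unit shift tends to zero. Hence $\|(P-I)Q_0^if_i\|_\infty\to0$ whenever $|f_i|\le1$. Every pointwise subsequential limit of $Q_0^if_i$ is therefore harmonic, and so constant. This gives $\|Q_0^i(l,\cdot)-Q_0^i(l',\cdot)\|_1\to0$. Now $Q_k=(1-r_k/r_0)I+(r_k/r_0)Q_0$. Thus $P_{j,n}=\EE[Q_0^B]$, where $B$ is a sum of independent Bernoulli variables with $\EE B=(t_n-t_j)/r_0$. Chebyshev's inequality for $B$ concludes the proof.
\end{proof}

The next lemma replaces \cite[Lemma 5.1]{ACG}. A truncated occupation measure takes the place of the invariant probability.

\begin{lemma}\label{lem:upper}
For every network and initial condition, $\sum_{k<n}r_k^2\,\EE v_{k,l}\le3R_l(n)^2$. Consequently {\rm(c)} implies $\PP(\mathcal C)=1$.
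\end{lemma}

\begin{proof}
Let $\mu(y)$ be the expected number of $i<T_l\wedge n$ with $S_i=y$. Then $\mu(l)=1$, the mass of $\mu$ is $R=R_l(n)$, and $\mu P-\mu$ is the law of $S_{T_l\wedge n}$ minus $\delta_l$. Hence $|(\mu P-\mu)\vZ_k|\le\PP(T_l>n)\le R/n$. For $Y_k=\mu\vZ_k\in[0,R]$ we get
\[
\EE[Y_{k+1}^2\mid\F_k]=\big(Y_k+r_k(\mu P-\mu)\vZ_k\big)^2+r_k^2\sum_y\mu(y)^2v_{k,y}\ge Y_k^2-\frac{2R^2}n+r_k^2v_{k,l}.
\]
Taking expectations and summing over $k<n$ gives the bound.

Assume (c), and use Remark~\ref{rem:R}. If $r_n\not\to0$, then $R_l$ is bounded and $\sum_k\EE v_{k,l}<\infty$. If $r_n\to0$, then
\[
r_n\log\Big(1+\sum_{k\le n}\EE v_{k,l}\Big)\le r_n\log\big(1+3R_l(n+1)^2r_n^{-2}\big)\to0 .
\]
Lemma~\ref{lem:series} then gives $\sum_n\EE v_{n,l}\,e^{-\eps/r_n}<\infty$ for all $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:path}]
\emph{Step 1: on $\mathcal C$ the noise is locally negligible.}
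Fix $L>0$. For large $n$ let $j=j(n)$ be the largest index with $t_n-t_j\ge L$, so that $t_n-t_j\le L+1$ and $j(n)\to\infty$. Put
\[
\eta_{n,y}=\max_{j\le i\le n}\Big|\sum_{k=j}^{i-1}r_k\xi_{k+1,y}\Big|\le L+1 .
\]
We claim that $\eta_{n,y}\to0$ a.s.\ on $\mathcal C$, for each $y$. We omit $y$ from the notation. Recall that for non-negative variables $Y_k$, adapted or not, $\sum_kY_k<\infty$ a.s.\ on $\{\sum_k\EE[Y_k\mid\F_k]<\infty\}$. This is seen by stopping the second series before it exceeds a given level. Note also that $\EE[|\xi_{k+1}|\mid\F_k]=2v_k$. If $r_n\not\to0$, it follows that $\sum_k|\xi_{k+1}|<\infty$ on $\mathcal C$, and the claim holds.

Let $r_n\to0$ and $\delta>0$. Let $F_k$ be the event that $|\sum_{s=k+1}^{i-1}r_s\xi_{s+1}|>\delta$ for some $i>k$ with $t_i-t_{k+1}\le L+1$. By the maximal Azuma--Hoeffding inequality, $\PP(F_k\mid\F_{k+1})\le2e^{-\eps/r_k}$ with $\eps=2\delta^2/(L+1)$. Thus $\EE[|\xi_{k+1}|1_{F_k}\mid\F_k]\le4v_ke^{-\eps/r_k}$, and
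\begin{equation}\label{eq:F}
\sum_k|\xi_{k+1}|1_{F_k}<\infty\quad\text{a.s.\ on }\mathcal C .
\end{equation}
Suppose that $r_j\le\delta$ and $\eta_n>3\delta$, the maximum being attained at $i$. Let $k^*$ be the smallest $k\ge j$ with $|\sum_{s=k+1}^{i-1}r_s\xi_{s+1}|\le\delta$. Then $F_k$ occurs for $j\le k<k^*$, and $\sum_{j\le k<k^*}|\xi_{k+1}|\ge3\delta-\delta-r_{k^*}\ge\delta$. By \eqref{eq:F} this happens for finitely many $n$ only, which proves the claim.

\smallskip
\emph{Step 2: $\mathcal C\subseteq\mathcal S$ on a Liouville network.}
The vectors $e_i=\vZ_i-P_{j,i}\vZ_j$ satisfy
\[
e_i=\sum_{k=j}^{i-1}r_k(P-I)e_k+\sum_{k=j}^{i-1}r_k\vxi_{k+1}.
\]
By induction, $|e_i|\le\prod_{k=j}^{i-1}(I+r_k(I+P))\,\eta_n$ coordinatewise for $j\le i\le n$. Hence $|e_n|\le e^{(L+1)(I+P)}\eta_n$. On $\mathcal C$ each coordinate of the right side tends to zero, by Step 1 and dominated convergence. So $\limsup_n|Z_{n,l}-Z_{n,l'}|$ is at most the supremum in Lemma~\ref{lem:liouville}. Let $L\to\infty$.

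\smallskip
It remains to prove $\mathcal S\subseteq\mathcal C$. For finite $V$ we have $\PP(\mathcal C)=1$ by Lemma~\ref{lem:upper}, so let $V$ be infinite. Fix $l$ and $\eps>0$.

\smallskip
\emph{Step 3: a run of actions that breaks synchronization.}
By irreducibility there are $w>0$ and a cycle $x_0=l,x_1,\dots,x_K=l$ with $P(x_{i+1},x_i)\ge w$. We read its indices modulo $K$ and pick an agent $y$ outside it. Choose $\delta\in(0,1/2]$ such that
\begin{equation}\label{eq:delta}
u\log\frac{32eK}{wu}\le\frac\eps2\qquad\text{for }0<u\le\delta .
\end{equation}
Put $J_n=\lceil\delta/r_n\rceil$, and call $n$ \emph{regular} if $r_{n+J_n}\ge r_n/2$. An irregular $n$ with $r_n\in(2^{-i-1},2^{-i}]$ is among the last $2^i$ indices $k$ with $r_k>2^{-i-1}$. So irregular indices contribute at most $\sum_i2^i\exp(-\eps2^i)<\infty$ to the series in $\mathcal C$.

For regular $n$ let $E_n$ be the event that $|m_{n,l}-m_{n,y}|\le1/4$ and that
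\[
X_{n+i+1,x_i}=1,\quad X_{n+i+1,y}=0\qquad(0\le i<J_n),
\]
where the values $0$ and $1$ are exchanged if $m_{n,l}>1/2$. For irregular $n$ let $E_n=\emptyset$. By symmetry we discuss only the case $m_{n,l}\le1/2$. Write $r=r_n$ and $J=J_n$.

During the run, $\Delta_k=\sum_{i<K}(Z_{k,x_i}-Z_{k,y})$ satisfies $\Delta_{k+1}\ge(1-r_k)\Delta_k+r_k$. Hence, on $E_n$, we have $1-\Delta_{n+J}\le e^{-\delta/2}|1-\Delta_n|$. Since $\Delta_k\to0$ on $\mathcal S$, only finitely many $E_n$ occur on $\mathcal S$.

Next let $n$ be regular and $|m_{n,l}-m_{n,y}|\le1/4$. For $i<J$ we have $\prod_{k=n}^{n+i-1}(1-r_k)\ge1-\delta\ge1/2$, and so $1-m_{n+i,y}\ge(1-m_{n,y})/2\ge1/8$. Suppose that the first $i\ge1$ steps of the run have taken place. Then agent $x_{i-1}$ has played $1$ at least $i/K$ times, and each of these actions contributes at least $r/4$ to $Z_{n+i,x_{i-1}}$. Hence $m_{n+i,x_i}\ge wir/(4K)$. For $i=0$ we use $m_{n,l}\ge v_{n,l}$. With $u=(J-1)r<\delta$, the inequality $k!\ge(k/e)^k$ and \eqref{eq:delta} give
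\begin{equation}\label{eq:run}
\PP(E_n\mid\F_n)\ge\frac{v_{n,l}}8\Big(\frac{wr}{32K}\Big)^{J-1}(J-1)!\ge\frac{v_{n,l}}8\Big(\frac{wu}{32eK}\Big)^{u/r}\ge\frac{v_{n,l}}8\,e^{-\eps/(2r_n)},
\end{equation}
with the convention $0^0=1$.

\smallskip
\emph{Step 4: conclusion.}
Define blocks $[n_i,n_{i+1})$ by $n_0=0$ and $n_{i+1}=n_i+J_{n_i}$. For $n$ in the $i$-th block, $E_n\in\F_{n_{i+2}}$ and $J_{n_i}\le J_n\le2/r_n$. Write $\pi_n=\PP(E_n\mid\F_n)$. Choose $N_i$ uniformly in the $i$-th block, independently of each other and of the process. Given $(N_i)_i$, apply L\'evy's conditional Borel--Cantelli lemma to even and to odd $i$ separately. It gives $\sum_i\pi_{N_i}<\infty$ a.s.\ on $\mathcal S$.

Given the process, this is a series of independent variables in $[0,1]$, so the series of their means converges too. Therefore $\sum_nr_n\pi_n<\infty$ a.s.\ on $\mathcal S$. On $\mathcal S$ we have $m_{n,l}-m_{n,y}\to0$ by dominated convergence, so \eqref{eq:run} holds for all large regular $n$. Since $re^{-\eps/(2r)}\ge\frac\eps2e^{-\eps/r}$, we obtain $\sum_nv_{n,l}e^{-\eps/r_n}<\infty$ a.s.\ on $\mathcal S$.
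\end{proof}

\subsection{Proofs of the other results of Section~\ref{sec:sync}}

We need a converse to Lemma~\ref{lem:upper} for homogeneous networks. The first step says that a chain with long return times spreads its mass.

\begin{lemma}\label{lem:spread}
On an infinite homogeneous network, $h_{k,n}\le C\,R(t_n-t_k)^{-1/5}$ for $k<n$.
\end{lemma}

\begin{proof}
Put $t=t_n-t_k$, $\eta=h_{k,n}$, $f_i=P_{k,i}(l,\cdot)$ and $\mathcal D(f)=\sum_{x,y}P(x,y)(f(x)-f(y))^2$. As $P$ is doubly stochastic, $\|fP\|_2\le\|f\|_2$ and $\mathcal D(f)=2\|f\|_2^2-2\langle f,fP\rangle$. Hence
\[
\|f_i\|_2^2-\|f_{i+1}\|_2^2\ge r_i(1-r_i)\mathcal D(f_i).
\]
So some $f=f_i$, with $k\le i<n$, satisfies $\mathcal D(f)\le C/t$ and $\max f\ge\|f\|_2^2\ge\eta$.

At most $2/\eta$ sites have $f>\eta/2$. Thus $(\eta/2,\eta)$ contains an open interval of length $\eta^2/6$ free of values of $f$. Let $A$ be the set of sites where $f$ lies above this interval. Then $1\le|A|\le2/\eta$ and
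\[
0<b:=\sum_{x\in A,\,y\notin A}P(x,y)\le36\eta^{-4}\mathcal D(f)\le C\eta^{-4}/t .
\]
Let $j=\lceil1/(2b)\rceil$ and $x\in A$. For $i<j$ we have $P^i(x,A)\ge1-ib\ge1/2$. By the strong Markov property $\sum_{i<j}P^i(x,y)\le G(j)$ for every $y$, so $j/2\le|A|G(j)$. Now \eqref{eq:GR} gives $R(j)\le8/\eta$. By concavity, $R(t)\le R(j)\max(1,2bt)\le C\eta^{-5}$.
\end{proof}

\begin{lemma}\label{lem:lower}
Consider an infinite homogeneous network with {\rm(a)} and with i.i.d.\ initial inclinations of mean $p\in(0,1)$. For all large $N$,
\[
\PP\Big(\sum_{k\le N}v_{k,l}\ge c\,\big(r_NR(N)\big)^{1/5}\Big)\ge c .
\]
\end{lemma}

\begin{proof}
Put $\tilde h_{k,n}=\|(P_{k,n}P)(l,\cdot)\|_2^2\le h_{k,n}$. The variables $\xi_{k+1,y}$ are orthogonal, with variance $\EE v_{k,y}=\EE v_{k,l}$. Since $\operatorname{Var}(m_{n,l})=p(1-p)-\EE v_{n,l}$, formula \eqref{eq:duh} gives
\begin{equation}\label{eq:ren0}
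\EE v_{n,l}+\sum_{k<n}r_k^2\tilde h_{k+1,n}\EE v_{k,l}=p(1-p)-\operatorname{Var}(Z_{0,l})\,\tilde h_{0,n}.
\end{equation}
Let $q_{j,n}$ be the value of $4\EE v_{n,l}$ for the system started at time $j$ from $\frac12\vone$. In the same way,
\begin{equation}\label{eq:ren}
q_{j,n}+\sum_{k=j}^{n-1}r_k^2\tilde h_{k+1,n}\,q_{j,k}=1 .
\end{equation}
By \eqref{eq:model}, the matrix $H_n(x,y)=\EE[Z_{n,x}(1-Z_{n,y})\mid\F_j]$ satisfies, for $n\ge j$,
\[
H_{n+1}=(1-r_n)^2H_n+r_n(1-r_n)(PH_n+H_nP^\top)+r_n^2(PH_nP^\top)^\circ,
\]
where $^\circ$ sets the diagonal to zero. This recursion is linear and preserves order. Moreover $H_j\le1$, while the start from $\frac12\vone$ corresponds to $H_j\equiv1/4$. Therefore
\begin{equation}\label{eq:comp}
\EE[v_{n,l}\mid\F_j]=(PH_nP^\top)(l,l)\le q_{j,n}.
\end{equation}

Now define $b_k=1+r_k^2\sum_{n=k+1}^N\tilde h_{k+1,n}$ and $A=\sum_{k\le N}b_kv_{k,l}$. The counting measure is invariant and infinite, so $R(t)\to\infty$, and $\tilde h_{0,n}\to0$ by Lemma~\ref{lem:spread}. Summing \eqref{eq:ren0} over $n\le N$ gives $\EE A\ge cN$ for large $N$. Summing \eqref{eq:ren} and using \eqref{eq:comp} gives
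\[
\EE\Big[\sum_{k=j}^Nb_kv_{k,l}\Bigm|\F_j\Big]\le\sum_{k=j}^Nb_kq_{j,k}=N-j+1 .
\]
Hence $\EE A^2\le2(N+1)\EE A$, and the Paley--Zygmund inequality yields $\PP(A\ge cN)\ge c$.

Finally, for $i=n-k-1\le N$ we have $t_n-t_{k+1}\ge ir_N$, so $R(t_n-t_{k+1})\ge R(N)\,ir_N/N$ by concavity. Lemma~\ref{lem:spread} and the bound $r_NR(N)\le N$ give
\[
b_k\le2+C\sum_{i=1}^N\big(r_NR(N)\,i/N\big)^{-1/5}\le CN\big(r_NR(N)\big)^{-1/5}.
\]
The lemma follows because $\sum_{k\le N}v_{k,l}\ge A/\max_kb_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Sufficiency follows from Lemma~\ref{lem:upper} and Theorem~\ref{th:path}.

If (a) fails, start from $\frac12\vone$ and choose $n$ with $\sum_{k\ge n}r_k<r_0/4$. With positive probability, $l$ plays $1$ and another agent $l'$ plays $0$ in each of the first $n$ steps. Then $Z_{k,l}-Z_{k,l'}\ge r_0/2$ for all $k\ge n$. If (b) fails, start from a non-constant harmonic $f$ with values in $[0,1]$. Then $\EE\vZ_n=f$ for all $n$, so $\PP(\mathcal S)<1$.

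Suppose that the network is homogeneous, (a) holds and (c) fails. Then $V$ is infinite and $R(N)\to\infty$. Take i.i.d.\ initial inclinations with mean in $(0,1)$. If $r_n\not\to0$, Lemma~\ref{lem:lower} gives $\sum_kv_{k,l}=\infty$ with positive probability. If $r_n\to0$, then $r_N\log R(N)\ge\eps$ along a subsequence, for some $\eps>0$. With probability at least $c$, the event of Lemma~\ref{lem:lower} occurs infinitely often along this subsequence. In that case $\limsup_Nr_N\log\sum_{k\le N}v_{k,l}\ge\eps/5$, and $\mathcal C$ fails by Lemma~\ref{lem:series}. In both cases $\PP(\mathcal S)\le\PP(\mathcal C)<1$, so $\PP(\mathcal S)=0$ by the zero--one law.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
On every infinite graph of bounded degree,
\begin{equation}\label{eq:half}
\sup_{x,y}P^i(x,y)\le C(1+i)^{-1/2}
\end{equation}
(see \cite[Section 14]{Woess}). By \eqref{eq:GR}, $c\sqrt n\le R(n)\le n$. So (c) is equivalent to $r_n\log n\to0$.
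\end{proof}

\subsection{Proofs of the results on convergence}

We now work under Assumption~\ref{ass:2}, and begin with three tools.

\smallskip
\emph{Kernel bounds.} Let $\nu$ be the spectral measure of $I-P$ at $l$. It lives on $[0,2]$ and does not depend on $l$. With $\pi_{k,n}(\lambda)=\prod_{i=k}^{n-1}(1-r_i\lambda)$ we have $h(t)=\int e^{-t\lambda}d\nu$ and $h_{k,n}=\int\pi_{k,n}^2\,d\nu$. Since $r_i\le r_0<1$,
\begin{equation}\label{eq:factor}
(1-r_i\lambda)^2\le1-cr_i\lambda\ \text{ on }[0,2],\qquad 1-r_i\lambda\ge e^{-Cr_i\lambda}\ \text{ on }[0,1].
\end{equation}
The mean of $\nu$ is at most $1$, so $\nu([0,1])>0$. Also $\int_{[0,1]}e^{-t\lambda}d\nu\ge\nu([0,1])h(t)$, and $P_{k,n}(l,y)\le\int|\pi_{k,n}|\,d\nu$ by the Cauchy--Schwarz inequality. Hence, with $u=t_n-t_k$,
\begin{equation}\label{eq:ker}
c\,h(Cu)\le h_{k,n}\le\max_yP_{k,n}(l,y)\le h(cu).
\end{equation}
Since $h(s+s')\le h(s)\le e^{2s'}h(s+s')$ and $g$ is concave, comparison with integrals gives
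\begin{equation}\label{eq:kersum}
\sum_{i=k}^{n-1}r_ih_{i+1,n}\asymp\sum_{i=k}^{n-1}r_i\max_yP_{i+1,n}(l,y)\asymp g(u).
\end{equation}
Moreover $G(n)\asymp g(n)$, because $G$ is non-decreasing and subadditive, and $g(n)=\EE\,G(N)$ for a Poisson variable $N$ of mean $n$.

\smallskip
\emph{Linear forms in the noise.} With $\xi_{0,y}=Z_{0,y}-p$ and $r_{-1}=1$, formula \eqref{eq:duh} reads
\[
\vZ_n-p\vone=\sum_{k=0}^nr_{k-1}P_{k,n}\vxi_k .
\]
For $Y=\sum_{k,y}a_{k,y}\xi_{k,y}$ with given deterministic coefficients, put $\cn Y^2=\sum a_{k,y}^2$. Conditional independence and Hoeffding's lemma give
\begin{equation}\label{eq:hoef}
\EE Y^2\le\cn Y^2,\qquad\EE e^Y\le e^{\cn Y^2/8},\qquad\PP(|Y|>x)\le2e^{-2x^2/\cn Y^2}.
\end{equation}
Let $s_n^2=\cn{Z_{n,l}-p}^2=\sum_{k\le n}r_{k-1}^2h_{k,n}$, and let $\rho(t)=r_k$ for $t\in[t_k,t_{k+1})$. By \eqref{eq:ker}, $s_n^2\le h(ct_n)+C\int_0^{t_n}\rho(s)h(c(t_n-s))\,ds$. We split the integral at $t_n/2$ and use $h(t)\le g(t)/t$ and $\rho(t/2)\le\frac2t\int_0^t\rho$. This yields
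\begin{equation}\label{eq:theta}
s_n^2\le C\theta(t_n),\qquad\text{where }\ \theta(t)=\frac{g(t)}t\Big(1+\int_0^t\rho(s)\,ds\Big).
\end{equation}
For large $t$, the function $g(t)$ is of order $1$, $\log t$ or $t^{1-d/2}$. Therefore
\begin{equation}\label{eq:theta2}
\rho(t)g(t)\to0\ \Rightarrow\ \theta(t)\to0,\qquad\rho(t)g(t)\log t\to0\ \Rightarrow\ \theta(t)\log t\to0 .
\end{equation}

\smallskip
\emph{Change of measure.} For $j\le k<n$ let $b_{k,y}\in[0,1/2]$ be $\F_k$-measurable, with $\sum_yb_{k,y}$ bounded. Then
\[
\Lambda_k=\prod_{j\le i<k}\prod_y(1+b_{i,y}\xi_{i+1,y})
\]
is a positive martingale with $\Lambda_j=1$. The measure $d\QQ=\Lambda_n\,d\PP$ agrees with $\PP$ on $\F_j$. Under $\QQ$ the actions remain conditionally independent, and $\EE_\QQ[\xi_{k+1,y}\mid\F_k]=b_{k,y}v_{k,y}$. For two such arrays $b$ and $b'$,
\begin{equation}\label{eq:two}
\EE\Big[\prod_y(1+b_{k,y}\xi_{k+1,y})(1+b'_{k,y}\xi_{k+1,y})\Bigm|\F_k\Big]\le\exp\Big(\sum_yb_{k,y}b'_{k,y}\Big).
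\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:prob}]
(i) If $r_ng(t_n)\to0$, then $s_n\to0$ by \eqref{eq:theta} and \eqref{eq:theta2}, so $Z_{n,l}\to p$ in $L^2$. Conversely, let $Z_{n,l}\to Z_\infty$ in probability. For fixed $j$ we have $\cn{\EE[Z_{n,l}\mid\F_j]-p}^2\le\sum_{k\le j}h_{k,n}\to0$. Hence $\EE[Z_\infty\mid\F_j]=p$ for all $j$, and $Z_\infty=p$. By homogeneity $\EE v_{k,l}\to p(1-p)$. So, for a suitable $k_0$ and all $n>k_0$, \eqref{eq:kersum} gives
\[
\EE(Z_{n,l}-p)^2\ge\sum_{k<n}r_k^2h_{k+1,n}\EE v_{k,l}\ge c\,r_ng(t_n-t_{k_0}).
\]
Thus $r_ng(t_n)\to0$.

(ii) We have $\EE Z_{n,l}=p$. By concavity, homogeneity and \eqref{eq:comp}, $\EE[Z_{n,l}(1-Z_{n,l})]\le\EE v_{n,l}\le q_{0,n}$. So it suffices to prove that $q_{0,n}\to0$.

Let $B_k$ be binomial variables with parameters $(2,r_k)$, independent of each other and of $S$. Put $U_k=B_k+\dots+B_{n-1}$. Call $k<n$ \emph{marked} if $B_k=2$ and $S_{U_k}=l$. This has probability $r_k^2(P_{k+1,n}^2P^2)(l,l)=r_k^2\tilde h_{k+1,n}$. Decomposing according to the smallest marked index shows that the probability of having no mark solves \eqref{eq:ren} with $j=0$. It therefore equals $q_{0,n}$.

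Condition on $S$ and on the set $\{k:B_k\ne0\}$. As $k$ decreases, $U_k$ increases by independent jumps of size $1$ or $2$. Size $2$ has probability $r_k/(2-r_k)\in[r_n/2,r_0]$. We continue this path beyond $U_0$ with further jumps of the same kind. For any $s\ge4$ the path visits $s-3$ or $s-2$. From there it makes the jump $s-2\to s$ with conditional probability at least $(1-r_0)r_n/2$. If $S_s=l$ and $s\le U_0$, this jump produces a mark.

We apply this to the $4$th, $8$th, \dots, $4j$-th return times of $S$ to $l$. With $u=\lfloor t_n\rfloor$, the last of them exceeds $u$ with probability at most $4jR(u)/u\le8j/G(u)$. Thus
\[
q_{0,n}\le\PP(U_0<u)+Cj/g(t_n)+(1-cr_n)^j .
\]
The first term tends to zero, since $U_0$ has mean $2t_n$ and variance at most $2t_n$. By hypothesis we can choose $j=j_n$ with $r_nj_n\to\infty$ and $j_n/g(t_n)\to0$.
\end{proof}

The next lemma gives the necessity in all three cases of Theorem~\ref{th:as}.

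\begin{lemma}\label{lem:nec}
Suppose that $Z_{n,l}\to p$ almost surely, and let $n_1<n_2<\cdots$ satisfy $u_i:=t_{n_i}-t_{n_{i-1}}\ge1$. Then $\sum_i\exp\big(-\eps/(r_{n_i}g(u_i))\big)<\infty$ for all $\eps>0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:prob}(i) and its proof, $s_k\to0$. Write $j=n_{i-1}$, $n=n_i$ and $\Gamma=\sum_{k=j}^{n-1}r_kh_{k+1,n}\asymp g(u_i)\ge g(1)$. For small $\delta>0$ we change the measure with $b_{k,y}=\delta P_{k+1,n}(l,y)/\Gamma$. For $j\le k\le n$ we can write $Z_{k,x}-p=Y_{k,x}+D_{k,x}$, where $\EE_\QQ Y_{k,x}^2\le s_k^2$ and
\[
D_{k,x}=\sum_{k'=j}^{k-1}r_{k'}\sum_yP_{k'+1,k}(x,y)\,b_{k',y}v_{k',y}.
\]
By \eqref{eq:kersum}, $0\le D_{k,x}\le C\delta$. Hence $\EE_\QQ|v_{k,y}-p(1-p)|\le\EE_\QQ|m_{k,y}-p|\le s_k+C\delta$. Now $D_{n,l}/\delta$ is a convex combination of the $v_{k,y}$ with deterministic weights. Therefore, as $i\to\infty$,
\[
\EE_\QQ|Z_{n,l}-p-\delta p(1-p)|\le C\delta^2+o(1).
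\]
So $E_i=\{Z_{n,l}>p+\delta p(1-p)/2\}$ has $\QQ(E_i)\ge1/2$ for small $\delta$ and large $i$. By \eqref{eq:two},
\[
\EE[\Lambda_n^2\mid\F_j]\le\exp\Big(\sum_{k,y}b_{k,y}^2\Big)\le\exp\frac{\delta^2}{r_n\Gamma}.
\]
Almost surely only finitely many $E_i$ occur. Lemma~\ref{lem:BC}, with $\Xi_i=\Lambda_n1_{E_i}$, shows that $\sum_i\exp(-C\delta^2/(r_{n_i}g(u_i)))<\infty$. Since $\delta$ is arbitrarily small, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:as}]
The first assertion is the zero--one law, and the limit is $p$ by Theorem~\ref{th:prob}.

\smallskip
\emph{Transient case and dimension $2$.} Since $nr_n\le t_n\le n$, conditions (i) and (ii) both amount to $r_ng(t_n)\log t_n\to0$. If this holds, then $s_n^2=o(1/\log t_n)$ by \eqref{eq:theta2}. So \eqref{eq:hoef} gives $\PP(|Z_{n,l}-p|>\eps)\le t_n^{-2}$ for large $n$. Apply the Borel--Cantelli lemma to one index from each non-empty set $\{n:j\eps\le t_n<(j+1)\eps\}$. As $|Z_{n',l}-Z_{n,l}|\le|t_{n'}-t_n|$, we get $\limsup_n|Z_{n,l}-p|\le2\eps$.

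Conversely, apply Lemma~\ref{lem:nec} with $n_i=\min\{n:t_n\ge i^2\}$, so that $u_i\asymp i$. Each term with $j/2\le i\le j$ is at least $\exp(-C\eps/(r_{n_j}g(j)))$. The sum of these terms stays bounded for every $\eps$, so $r_{n_j}g(j)\log j\to0$. In both cases $g(j^2)\le Cg(j)$, and monotonicity gives $r_ng(t_n)\log t_n\to0$.

\smallskip
\emph{Dimension $d<2$.} Put $a=1-d/2\in(0,1)$ and $y_i=2^{ai}\rho(2^i)$. For $t_n\in[2^i,2^{i+1})$ we have $cy_{i+1}\le r_nt_n^a\le Cy_i$. The sum of $r_n/t_n$ over these $n$ is of order one. So (iii) is equivalent to
\begin{equation}\label{eq:dyad}
\sum_ie^{-\eps/y_i}<\infty\qquad\text{for all }\eps>0 .
\end{equation}
The necessity of \eqref{eq:dyad} follows from Lemma~\ref{lem:nec} with $n_i=\min\{n:t_n\ge2^i\}$.

For sufficiency let $\tau\ge4$, $\tau\le t_n<t_{n'}\le2\tau$ and $u=t_{n'}-t_n$. Then
\[
\cn{Z_{n',l}-Z_{n,l}}^2=\sum_{k\le n}r_{k-1}^2\int\pi_{k,n}^2(1-\pi_{n,n'})^2d\nu+\sum_{n<k\le n'}r_{k-1}^2h_{k,n'},
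\]
and $|1-\pi_{n,n'}|\le\min(2,u\lambda)$. The second sum is at most $C\rho(\tau)g(u)$. By \eqref{eq:factor} and telescoping, $\sum_{k=1}^nr_{k-1}\pi_{k,n}^2\le C/\lambda$. So the terms of the first sum with $k\ge1$ and $t_{k-1}\ge\tau/2$ contribute at most
\[
C\rho(\tau/2)\int\min(u,1/\lambda)\,d\nu\le C\rho(\tau/2)g(u).
\]
The other terms have $t_n-t_k\ge\tau/4$ and contribute at most $C(u/\tau)^2h(c\tau)(1+\int_0^\tau\rho)$. Since $g(u)\le Cu^a$, we obtain
\[
\cn{Z_{n',l}-Z_{n,l}}^2\le C\theta(\tau)(u/\tau)^a .
\]

By \eqref{eq:hoef} the increments are sub-Gaussian for this metric. The set $\{n:\tau\le t_n\le2\tau\}$ has diameter at most $C\sqrt{\theta(\tau)}$, and for $\delta\le1$ it is covered by $C\delta^{-2/a}$ balls of radius $\delta\sqrt{\theta(\tau)}$. Dudley's tail bound \cite[Theorem 8.1.6]{Ver} says that, with probability at least $1-2e^{-x^2}$, the oscillation is at most a constant times the sum of the entropy integral and $x$ times the diameter. Together with \eqref{eq:theta} at one index, it gives
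\[
\PP\Big(\max_{\tau\le t_n\le2\tau}|Z_{n,l}-p|>\eps\Big)\le Ce^{-c\eps^2/\theta(\tau)} .
\]
Put $b=2^{(1-a)/2}>1$. Then $\theta(2^j)\le C\sum_{i\le j}b^{-2(j-i)}y_i\le C\max_{i\le j}b^{-(j-i)}y_i$. Under \eqref{eq:dyad} the $y_i$ are bounded, so
\[
\sum_je^{-c\eps^2/\theta(2^j)}\le\sum_i\sum_{k\ge0}e^{-c\eps^2b^k/y_i}\le C_\eps\sum_ie^{-c\eps^2/y_i}<\infty .
\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
By \eqref{eq:GR}, $R(n)\asymp n/g(n)$, so (c) is equivalent to $r_n\log n\to0$. If this fails, Theorem~\ref{th:main} gives $\PP(\mathcal S)=0$. If it holds, use Theorem~\ref{th:as} in the transient case. In the other cases the chain is recurrent, hence Liouville, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bd}]
We have $P_{k,n}=\EE[P^B]$, where $B$ is a sum of independent Bernoulli variables with $\EE B=t_n-t_k$. So \eqref{eq:half} gives $h_{k,n}\le C(1+t_n-t_k)^{-1/2}$. Neither \eqref{eq:hoef} nor the passage from this bound to \eqref{eq:theta} uses symmetry. Thus $s_n^2\le Ct_n^{-1/2}(1+\int_0^{t_n}\rho)$. We may assume $\gamma<1/2$. Then $t_n=O(n^{1-\gamma})$, so $\rho(t)=O(t^{-\gamma/(1-\gamma)})$ with $\gamma/(1-\gamma)>1/2$. Hence $s_n^2=o(1/\log t_n)$, and we conclude as in the transient case of Theorem~\ref{th:as}.
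\end{proof}

\subsection{The critical limit set (proof of Theorem~\ref{th:arc})}

Here $d=2$ and $s_n^2=O(1/\log n)$. Constants may now also depend on the fixed parameters $\eta,\delta,D$ introduced below. Put $\alpha=\sqrt{\beta\kappa}$. For $n/2\le k\le n$ consider the martingale
\[
M_k^n=[P_{k,n}\vZ_k]_l,\qquad M^n_{k+1}-M^n_k=r_k\sum_yP_{k+1,n}(l,y)\xi_{k+1,y},
\]
which ends at $M_n^n=Z_{n,l}$. Its $k$-th increment has conditional variance $\sigma_{k,n}^2\bar v_{k,n}$, where
\[
\sigma_{k,n}^2=r_k^2h_{k+1,n},\qquad\bar v_{k,n}=\sum_y\omega(y)v_{k,y},\qquad\omega(y)=\frac{P_{k+1,n}(l,y)^2}{h_{k+1,n}} .
\]
In this range $r_k\sim\kappa/\log^2n$ and $\pi_{k,n}^2(\lambda)=\exp(-(2+o(1))(t_n-t_k)\lambda)$, uniformly. So $\sigma_{k,n}^2\sim\beta r_k/(2(n-k))$ when $n-k\ge\log^3n$. By \eqref{eq:kersum} the remaining $\sigma_{k,n}^2$ add up to $O(r_n\log\log n)$. Hence, uniformly in $n/2\le j\le k\le n$,
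\begin{equation}\label{eq:var}
\sum_{i=j}^{k-1}\sigma_{i,n}^2=\frac{\alpha^2}{2\log^2n}\Big(\log\frac{n-j+1}{n-k+1}+o(\log n)\Big).
\end{equation}

The next lemma shows that $M^n$ has nearly the variance of a Wright--Fisher diffusion, even on events of polynomially small probability.

\begin{lemma}\label{lem:flat}
For $\eta>0$ let $\mathcal E_n$ be the event that $|\bar v_{k,n}-M_k^n(1-M_k^n)|\le\eta$ for all $n/2\le k<n$. Then $\PP(\mathcal E_n^c)\le e^{-c\log^2n}$ for large $n$.
\end{lemma}

\begin{proof}
Fix $k$ and put $u=1+t_n-t_k$. By \eqref{eq:ker}, $\omega(y)\le CP_{k+1,n}(l,y)\le C/u$. The function $y\mapsto m_{k,y}-M_k^n$ equals $A\xi$, where $\xi=(\xi_{j,x})_{j\le k,\,x\in V}$ and $A$ is a deterministic linear map. We regard $A$ as an operator from $\ell^2$ to $L^2(\omega)$. Then $|\bar v_{k,n}-M_k^n(1-M_k^n)|\le\|A\xi\|$, and
\[
\|A\|_{HS}^2=\sum_y\omega(y)\cn{m_{k,y}-M_k^n}^2\le(s_k+s_n)^2=o(1).
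\]

To bound the operator norm, let $\|\psi\|_{L^2(\omega)}\le1$. Then
\[
\|A^*\psi\|^2=\sum_{j\le k}r_{j-1}^2\|\mu P_{j,k}\|_2^2,\qquad\mu=\sum_y\omega(y)\psi(y)\big(P(y,\cdot)-P_{k,n}(l,\cdot)\big).
\]
On the one hand, $\|\mu P_{j,k}\|_2\le\|\mu\|_2\le\|\omega\psi\|_2+h_{k,n}^{1/2}\le Cu^{-1/2}$. On the other hand, the Cauchy--Schwarz inequality, symmetry and homogeneity give
\begin{align*}
\|\mu P_{j,k}\|_2^2&\le C\sum_yP_{k+1,n}(l,y)\,\|(PP_{j,k})(y,\cdot)-P_{j,n}(l,\cdot)\|_2^2\\
&=C\int\pi_{j,k}^2\big\{(1-\lambda)^2-2(1-\lambda)\pi_{k+1,n}\pi_{k,n}+\pi_{k,n}^2\big\}\,d\nu .
\end{align*}
Each of $1-\lambda$, $\pi_{k+1,n}$ and $\pi_{k,n}$ lies in $[-1,1]$ and within $u\lambda$ of $1$. So the brace is at most $Cu\lambda$, and the integral is at most $Cu/(1+t_k-t_j)^2$. The two bounds together give
\[
\|\mu P_{j,k}\|_2^2\le Cu/(u+t_k-t_j)^2 .
\]
The indices $j>\sqrt n$ therefore contribute at most $Cr_{\lfloor\sqrt n\rfloor}$ to $\|A^*\psi\|^2$, and the others at most $C\sqrt n/t_n$. Hence $\|A\|^2\le C/\log^2n$.

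We finish by Gaussian linearization, as in \cite{HKZ}. Let $\zeta$ be an independent standard Gaussian vector, and let $0<x\le\|A\|^{-2}$. By \eqref{eq:hoef},
\[
\EE e^{x\|A\xi\|^2}=\EE e^{\sqrt{2x}\langle A^*\zeta,\xi\rangle}\le\EE e^{x\|A^*\zeta\|^2/4}=\det(I-xAA^*/2)^{-1/2}\le e^{x\|A\|_{HS}^2/2}.
\]
(This is first applied to finitely many coordinates $y$, and then extended by monotone convergence.) Take $x=c\log^2n$, use Markov's inequality, and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:arc}]
Let $\phi_\eta(z)=\int_p^z(x(1-x)+\eta)^{-1/2}dx$. As $\eta\to0$, it converges uniformly on $[0,1]$ to $\phi_0(z)=2(\arcsin\sqrt z-\arcsin\sqrt p)$. For $\eta>0$ and $n/2\le k_0\le k\le n$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\phi_\eta(M_k^n)-N_k|\le C|M_{k_0}^n-p|+C\Sigma,
\end{equation}
where
\[
N_k=\sum_{j=k_0}^{k-1}\phi_\eta'(M_j^n)(M_{j+1}^n-M_j^n),\qquad\Sigma=\sum_{j=k_0}^{n-1}(M_{j+1}^n-M_j^n)^2 .
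\]
Put $\chi_{j,n}=\phi_\eta'(M_j^n)^2\bar v_{j,n}$. On $\mathcal E_n$ we have $\chi_{j,n}\le1$.

\smallskip
\emph{Step 1: upper bound.} Take $k_0=\lceil n/2\rceil$ and $r=r_{k_0}$. By \eqref{eq:ker}, $\cn{M_{k_0}^n-p}^2\le Ct_n^{-1}(1+\sum_{k<n}r_k^2)\le C/\log^2n$. The increments of $M^n$ are bounded by $r$, and $e^x\le1+2x$ on $[0,1]$, so $\EE e^{\Sigma/r^2}\le e^{2s_n^2/r^2}$. Hence, for every $\delta>0$ and large $n$, the right side of \eqref{eq:taylor} exceeds $\delta$ with probability at most $e^{-c\log^2n}$.

Freedman's inequality \cite{Freedman} states that a martingale started at zero, with increments bounded by $b$, satisfies $\PP(|N_n|\ge x,\langle N\rangle_n\le y)\le2\exp(-x^2/(2y+2bx))$. Here $b=O(\log^{-2}n)$. By \eqref{eq:var}, on $\mathcal E_n$ we may take $y=(\alpha^2+o(1))/(2\log n)$. Thus
\[
\PP(\{|N_n|\ge x\}\cap\mathcal E_n)\le n^{-x^2/\alpha^2+o(1)},
\]
which is summable for $x>\alpha$. With Lemma~\ref{lem:flat} we get $\limsup_n|\phi_\eta(Z_{n,l})|\le\alpha$ almost surely. Letting $\eta\to0$ gives $\limsup_n|\phi_0(Z_{n,l})|\le\alpha$.

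\smallskip
\emph{Step 2: tilted measures.} Fix $z\in(p,1)$ with $\phi_0(z)<\alpha$, and fix $z'\in(z,1)$. Choose $\eta>0$ small and an integer $D$ large so that
\begin{equation}\label{eq:choice}
\chi_*\alpha(1-1/D)>\phi_0(z),\qquad\text{where }\ \chi_*=\min_{p/2\le x\le z'}\frac{x(1-x)-\eta}{x(1-x)+\eta}.
\end{equation}
For large $i$ put
\[
k_0=(i-1)^D,\quad\ell=\lfloor(i^D-k_0)/2\rfloor,\quad I=\{i^D-\ell+1,\dots,i^D\},\quad L=D\log i .
\]
Then $\log\ell\sim(1-1/D)L$. For $n\in I$ let $(\Lambda_k^n)_k$ and $\QQ_n$ be the change of measure given by
\[
b_{k,y}^n=\frac{2L}\alpha\,\phi_\eta'(M_k^n)\,r_kP_{k+1,n}(l,y)=O(1/L),\qquad k_0\le k<n .
\]
All the estimates below hold as $i\to\infty$, uniformly in $n\in I$. We have $\sum_y(b^n_{k,y})^2\le CL^2\sigma_{k,n}^2$, and these bounds add up to $O(L)$. So $\EE(\Lambda_n^n)^2\le e^{CL}$ by \eqref{eq:two}. Lemma~\ref{lem:flat} and the Cauchy--Schwarz inequality give $\QQ_n(\mathcal E_n)\to1$.

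Under $\QQ_n$, the $j$-th increment of $N$ has conditional mean $\frac{2L}\alpha\sigma_{j,n}^2\chi_{j,n}$ and conditional variance at most $C\sigma_{j,n}^2$. Also $\EE_{\QQ_n}\Sigma\le Cs_n^2$ and $\EE_{\QQ_n}(M_{k_0}^n-p)^2\le s_n^2$. By \eqref{eq:taylor} and Doob's inequality,
\[
\max_{k_0\le k\le n}\Big|\phi_\eta(M_k^n)-\frac{2L}\alpha\sum_{j=k_0}^{k-1}\sigma_{j,n}^2\chi_{j,n}\Big|\to0\quad\text{in $\QQ_n$-probability.}
\]
The sum is non-negative and non-decreasing in $k$. So, with $\QQ_n$-probability tending to one, $M^n$ stays above $p/2$, and it ends above $z$ if it ever exceeds $z'$. If instead it stays in $[p/2,z']$, then $\chi_{j,n}\ge\chi_*$ for all $j$ on $\mathcal E_n$. By \eqref{eq:var}, $\frac{2L}\alpha\sum_{j=k_0}^{n-1}\sigma_{j,n}^2\to\alpha(1-1/D)$. In this case \eqref{eq:choice} gives $\phi_\eta(Z_{n,l})>\phi_0(z)\ge\phi_\eta(z)$. Altogether, $\QQ_n(Z_{n,l}>z)\to1$.

Next we bound the likelihood ratio. For $|x|<1$ we have $(1+x)\log(1+x)\le x+x^2(1+|x|)/2$. So under $\QQ_n$ the $j$-th increment of $\log\Lambda^n$ has conditional mean at most
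\[
\Big(\frac12+o(1)\Big)\sum_y(b_{j,y}^n)^2v_{j,y}=(2+o(1))\frac{L^2}{\alpha^2}\sigma_{j,n}^2\chi_{j,n}.
\]
On $\mathcal E_n$, by \eqref{eq:var}, these means add up over $j<k$ to at most $\log(\ell/(n-k+1))+o(L)$. The martingale part of $\log\Lambda^n$ has variance $O(L)$, while $\log\sqrt i=L/(2D)$. By Doob's inequality, the event
\[
H_n=\{Z_{n,l}>z\}\cap\Big\{\Lambda_k^n\le\frac{\sqrt i\,\ell}{n-k+1}\ \text{ for all }k_0\le k\le n\Big\}
\]
therefore satisfies $\QQ_n(H_n)\to1$.

\smallskip
\emph{Step 3: second moment.} Put $\Xi_i=\ell^{-1}\sum_{n\in I}\Lambda_n^n1_{H_n}$. Then $\EE[\Xi_i\mid\F_{k_0}]\le1$ and $\EE\Xi_i\to1$. Let $n\le n'$ be in $I$, and put $k=n-(n'-n)>k_0$ and $r=r_{k_0}$. By \eqref{eq:ker}, for $k\le j<n$,
\[
\sum_yb_{j,y}^nb_{j,y}^{n'}\le CL^2r^2\max_yP_{j+1,n'}(l,y)\le\frac{CL^2r^2}{1+r(n'-n)} .
\]
These $n'-n$ bounds add up to at most $CL^2r\le C$. Since $\Lambda^{n'}$ is a martingale, \eqref{eq:two} gives $\EE[(\Lambda_n^n/\Lambda_k^n)\Lambda_{n'}^{n'}\mid\F_{k_0}]\le C$. On $H_n$ we have $\Lambda_k^n\le\sqrt i\,\ell/(n'-n+1)$. Hence
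\[
\EE[\Xi_i^2\mid\F_{k_0}]\le\frac C{\ell^2}\sum_{n,n'\in I,\ n\le n'}\frac{\sqrt i\,\ell}{n'-n+1}\le C\sqrt i\,\log i .
\]
The reciprocals of these bounds are not summable. By Lemma~\ref{lem:BC}, $Z_{n,l}>z$ infinitely often with positive probability.

\smallskip
\emph{Step 4: conclusion.} By Corollary~\ref{cor:iid}, $\limsup_nZ_{n,l}$ does not depend on $l$. It is then constant, by the zero--one law. Steps 1 and 3 identify it as the right end of the stated interval. The same argument for $1-Z_{n,l}$ identifies $\liminf_nZ_{n,l}$ as the left end. Since $|Z_{n+1,l}-Z_{n,l}|\le r_n\to0$, every intermediate value is a limit point.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:series}
Let $r_n\downarrow0$, $a_n\ge0$ and $A_n=1+\sum_{k\le n}a_k$. Then $\sum_na_ne^{-\eps/r_n}<\infty$ for all $\eps>0$ if and only if $r_n\log A_n\to0$.
\end{lemma}

\begin{proof}
If the series converges, then $(A_n-1)e^{-\eps/r_n}$ is bounded, by monotonicity. So $\limsup_nr_n\log A_n\le\eps$. Conversely, if $r_n\log A_n\to0$, then eventually $e^{-\eps/r_n}\le A_n^{-2}$, and $a_nA_n^{-2}\le A_{n-1}^{-1}-A_n^{-1}$.
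\end{proof}

\begin{lemma}\label{lem:BC}
Let $(\mathcal G_i)_i$ be a filtration and $E_i\in\mathcal G_i$. Let $\Xi_i\ge0$ vanish outside $E_i$, and suppose that for large $i$
\[
\EE[\Xi_i\mid\mathcal G_{i-1}]\le1,\qquad\EE\Xi_i\ge1/2,\qquad\EE[\Xi_i^2\mid\mathcal G_{i-1}]\le K_i,
\]
with deterministic $K_i>0$. If almost surely only finitely many $E_i$ occur, then $\sum_i1/K_i<\infty$.
\end{lemma}

\begin{proof}
We discard the first indices and put $Y_i=\EE[\Xi_i\mid\mathcal G_{i-1}]$. By the Cauchy--Schwarz inequality, $\PP(E_i\mid\mathcal G_{i-1})\ge Y_i^2/K_i$. L\'evy's lemma gives $\sum_iY_i^2/K_i<\infty$ almost surely. So this sum is at most some constant $M$ on an event $B$ with $\PP(B)\ge7/8$. Since $\EE[Y_i^21_B]\ge\frac14-\frac18$, we get $\sum_i1/K_i\le8M$.
\end{proof}

\end{document}
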